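\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}
\newcommand{\oA}{\mathsf{A}}
\newcommand{\oB}{\mathsf{B}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\mk}{\,\big|\,}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\title{Finding four disjoint flows of bounded value\\ in an undirected graph is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that it is NP-complete to decide whether an undirected graph has four
vertex-disjoint subgraphs, each formed by $25$ edge-disjoint paths between a given pair
of vertices. Thus, unless $\mathrm P=\mathrm{NP}$, the disjoint paths theorem of Robertson
and Seymour does not survive a combination of vertex- and edge-disjointness. We deduce that
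packing four vertex-disjoint $H$-immersions is NP-complete for every connected graph $H$
in which some two vertices are joined by $51$ edge-disjoint paths.
\end{abstract}

\section{Introduction}

Menger's theorem tells us when two vertices can be joined by many disjoint paths, and it
does so for vertex-disjoint and for edge-disjoint paths alike. For several pairs of
vertices, its place is taken by the theorem of Robertson and Seymour~\cite{RS13}: if the
number of paths is fixed, then one can decide in polynomial time whether the pairs can be
joined. This, too, holds for both kinds of disjointness. In this article we ask what
happens if both kinds are required in the same problem.

The question arises from the edge-Erd\H{o}s-P\'{o}sa property. An \emph{$H$-expansion},
that is, a graph with an $H$-minor, is held together by vertex-disjoint paths. If $H$ is
planar, then every graph contains many vertex-disjoint $H$-expansions or a small vertex set
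that meets them all~\cite{RS5}. The corresponding statement for edge-disjoint expansions is
false. Bruhn, Heinlein and Joos~\cite{BHJ} refuted it for long ladders and for subcubic
trees of large pathwidth, and Bruhn and Steck~\cite{BS} for all subcubic graphs of large
treewidth. These proofs trace the failure back to a statement about paths.

Let $s_0,t_0,\ldots,s_{k-1},t_{k-1}$ be distinct vertices of a graph $G$, the
\emph{terminals}. (Graphs are undirected and may have parallel edges, and \emph{disjoint}
means vertex-disjoint.) An \emph{$r$-fold linkage} consists of pairwise disjoint subgraphs
$L_0,\ldots,L_{k-1}$ of $G$ such that $L_i$ is the union of $r$ edge-disjoint
$s_i$--$t_i$~paths. In other words, it consists of $k$ disjoint integral flows of value~$r$.
A $1$-fold linkage is simply a \emph{linkage}. Each of the following properties implies the
next:
\begin{enumerate}[(i)]
\item $G$ contains an $r$-fold linkage;
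\item $G$ contains $r$ edge-disjoint linkages;
\item no set of fewer than $r$ edges meets every linkage in $G$.
\end{enumerate}
For $k=1$ they are equivalent, by Menger's theorem. For $k=2$, the \emph{Heinlein wall},
on which~\cite{BHJ} and~\cite{BS} are based, satisfies (iii) for arbitrarily large $r$ but
does not contain two edge-disjoint linkages.

So combining the two kinds of disjointness destroys Menger's duality. One may still hope
that the theorem of Robertson and Seymour, which needs no duality, is unaffected. For fixed
$k$ and $r$, it yields a polynomial algorithm for (iii). It also yields one for (i) if the
$L_i$ only have to be edge-disjoint, or if the $r$ paths in each $L_i$ have to be internally
disjoint. We show that (i) itself is intractable, already for a hundred paths.

\begin{theo}\label{thm:main}
For all fixed $k\geq 4$ and $r\geq 25$, it is NP-complete to decide whether a graph with
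$k$ given pairs of terminals contains an $r$-fold linkage.
\end{theo}

Unless $\mathrm{NP}=\mathrm{coNP}$, there is therefore no good characterisation of the
graphs with an $r$-fold linkage. For $k=4$ and $r=25$, the graphs we construct have maximum
degree at most $49$, and they are planar apart from one vortex of bounded width. Subdividing
all edges makes them simple and affects none of our arguments.

The closest earlier hardness results that we know of need directed edges or an unbounded
number of paths. Finding two disjoint paths in a digraph is NP-complete~\cite{FHW}, and
Bang-Jensen and Bessy~\cite{BB} study disjoint flows in directed networks. In undirected
graphs, finding edge-disjoint paths between two pairs of terminals is NP-complete if the
numbers of paths are part of the input~\cite{EIS}, even in the plane~\cite{Naves}. On the
positive side, Schrijver~\cite{Sch15} finds a fixed number of paths in a planar digraph in
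polynomial time if some pairs of paths have to be disjoint while the other pairs are
unconstrained.

The algorithm of Robertson and Seymour rests on irrelevant vertices~\cite{RS13,RS22}: if a
large wall lies in a planar part of the graph without terminals, then a linkage can be
rerouted so that it misses the centre of the wall. (See Thilikos and
Wiederrecht~\cite{TW} for the limits of this technique in spanning problems.) For $r$-fold
linkages, nothing of this remains.

\begin{theo}\label{thm:relevant}
For every $w$ there is a graph $Z$ with four pairs of terminals and a subgraph $\Gamma$ with
the following properties. The graph $\Gamma$ contains a wall of size $w\times w$ but no
terminal, and it is drawn in a disc so that the rest of $Z$ attaches to it only on the
boundary of the disc. Moreover, $Z$ contains a $25$-fold linkage, and every $25$-fold
linkage in $Z$ contains every vertex of $\Gamma$.
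\end{theo}

Finally, we return to packing. A graph $G$ contains $H$ as an \emph{immersion} if $V(H)$ can
be mapped injectively to $V(G)$ so that the edges of $H$ are represented by edge-disjoint
paths between the images of their ends. The literature on the Erd\H{o}s-P\'{o}sa property
considers vertex- and edge-disjoint packings both of expansions and of
immersions~\cite{GKRT,RT}. For fixed $H$ and $k$, one can find $k$ disjoint $H$-expansions,
or $k$ edge-disjoint $H$-immersions, in polynomial time~\cite{RS13}. If $H$ is planar, the
same holds for $k$ edge-disjoint $H$-expansions: they exist if the treewidth is
large~\cite{RS5}, and otherwise Courcelle's theorem~\cite{Cou} applies. The fourth problem
is hard, even if $H$ has just two vertices.

\begin{theo}\label{thm:immersion}
Let $H$ be a connected graph in which some two vertices are joined by $51$ edge-disjoint
paths, and let $k\geq 4$. Then it is NP-complete to decide whether a graph has $k$ disjoint
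subgraphs that each contain $H$ as an immersion.
\end{theo}

We have not tried to optimise the numbers $25$ and $51$. The number four, in contrast, is
essential to our argument, and we do not know the complexity of (i) for two or three pairs of
terminals. We also leave open the complexity of (ii) for fixed $k$ and $r$, and with it that
of packing edge-disjoint expansions of a non-planar graph.

\section{Construction}\label{sec:construction}

Our graphs consist of a planar part, drawn in a rectangle, and of eight chains of parallel
edges, four above the rectangle and four below it. We begin with the pattern in which the
chains are attached to the planar part.

A \emph{schedule} has $n$ \emph{rounds} $1,\ldots,n$. Each round has one of four types, and
the type determines an upper and a lower word:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
type & upper word & lower word\\ \hline
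plain  & $\x\x\y\y$ & $\x\x\y\y$\\
copy   & $\x\x\mk\y\x\y$ & $\x\x\mk\y\x\y$\\
flip   & $\x\x\mk\y\x\y$ & $\x\y\mk\x\y\y$\\
clause & $\x\x\mk\y\y\x\mk\y$ & $\x\x\y\x\y\mk\x$
\end{tabular}
\end{center}
We write the upper words of rounds $1,\ldots,n$ from left to right along the upper side of a
rectangle, and the lower words along its lower side. The letters are called \emph{ports},
and the vertical bars are called \emph{marks}. In addition, a schedule has a set of
\emph{arcs}. An arc joins two marks that lie on the same side and in different rounds, and
its \emph{span} is the set of ports between these marks. We require that
\begin{equation}\label{eq:schedule}
\begin{minipage}[c]{0.8\textwidth}\em
any two spans are nested or disjoint, and of any two consecutive rounds at least one is plain.
\end{minipage}
\end{equation}

A \emph{selection} picks four upper and four lower ports in every round. The first upper port
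of the round has to be picked, and the picked upper ports and the picked lower ports have to
spell the same one of the three \emph{options}
\[
\oA=\x\x\y\y,\qquad \oB=\x\y\x\y,\qquad \oC=\x\y\y\x .
\]
A mark has \emph{weight} $h=2$ if it follows the second letter of its word, and weight $h=4$
if it follows the fifth. In a selection, either $h$ or $h-1$ picked ports of the word precede
the mark. We say that the mark is \emph{ahead} in the first case and \emph{behind} in the
second. Inspecting the words gives the following complete list of possibilities.
\begin{center}
\begin{tabular}{l|l|l|l}
type & option & upper marks & lower mark\\ \hline
plain & $\oA$ & -- & --\\ \hline
copy & $\oA$ & ahead & ahead\\
     & $\oB$ & behind & behind\\ \hline
flip & $\oA$ & ahead & behind\\
     & $\oB$ & behind & ahead\\ \hline
clause & $\oA$ & first ahead, second ahead or behind & ahead\\
       & $\oB$ & first behind, second behind & ahead\\
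       & $\oC$ & first behind, second ahead & behind
\end{tabular}
\end{center}

The left end of an arc is \emph{active} if its mark is behind, and the right end is
\emph{active} if its mark is ahead. A selection is \emph{feasible} if no arc has two active
ends. For an arc from a mark of weight $h$ in round $j$ to a mark of weight $h'$ in round
$j'>j$, we define the \emph{capacity} $\kappa=4(j'-j)+h'-h$. The number of picked ports in
the span is $\kappa$, plus one if the left mark is behind, minus one if the right mark is
behind. Hence:
\begin{equation}\label{eq:capacity}
\begin{minipage}[c]{0.8\textwidth}\em
a selection is feasible if and only if no arc has more picked ports in its span than its
capacity.
\end{minipage}
\end{equation}

A \emph{filling} of a schedule is a subcubic plane graph $\Gamma$ in the rectangle that meets
the boundary precisely in the ports, each of which is a vertex of degree~$1$ in $\Gamma$. A
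selection is \emph{routed} in $\Gamma$ by $4n$ disjoint paths that join the picked upper ports
to the picked lower ports. By planarity, such paths join the ports in their order from left
to right.

We now attach the chains. There are four \emph{colours} $0,1,2,3$, and we read colours, as
well as the coordinates of vectors in $\Z^4$, modulo~$4$. In round $j$, the $\x$-ports have
colour $j$ and the $\y$-ports have colour $j-1$. The ports divide the upper and the lower side
into \emph{gaps}. We write $p^-$ and $p^+$ for the gaps directly to the left and to the right
of a port $p$. On either side, the gap after the last port of round $j$ is the \emph{$j$th
border}, and the leftmost gap is the $0$th border.

Let $e_0,\ldots,e_3$ be the unit vectors of $\Z^4$, and set $z^j=(2,2,2,2)-2e_j$. Every gap
$g$ receives a vector
\[
\beta(g)=
\begin{cases}
z^j & \text{if $g$ is a $j$th border,}\\
z^j+e_j & \text{if $g$ lies between two upper ports of round $j$,}\\
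z^j-2e_{j-1} & \text{if $g$ lies between two lower ports of round $j$.}
\end{cases}
\]
All entries of these vectors lie in $\{0,1,2\}$. Finally, set $b_i=6i+4$ for $i=0,1,2,3$.
Given a filling $\Gamma$, we obtain the graph $Z(\Gamma)$ as follows:
\begin{itemize}
\item add terminals $s_i,t_i$ for every colour $i$, and a vertex $v_i(p)$ for every colour $i$
and every port $p$;
\item for each side and each colour $i$, list $s_i$, then the vertices $v_i(p)$ for the ports
$p$ of that side from left to right, and then $t_i$, so that pairs of consecutive vertices
correspond to the gaps of the side;
\item join the pair that corresponds to a gap $g$ by a \emph{bundle} of $b_i+\beta_i(g)$
parallel edges if $g$ is an upper gap, and of $25-b_i-\beta_i(g)$ parallel edges if $g$ is a
lower gap; and
\item join every port $p$ to $v_i(p)$, where $i$ is the colour of $p$.
\end{itemize}
The bundles of colour $i$ form two $s_i$--$t_i$~chains, the upper and the lower \emph{cable}
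of colour $i$; see Figure~\ref{fig:cables}. An upper bundle of colour $i$ has between $6i+4$
and $6i+6$ edges, and a lower one has between $19-6i$ and $21-6i$ edges. In particular,
$Z(\Gamma)$ has maximum degree at most $49$. The terminals have degree exactly $25$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.6]
\tikzset{vx/.style={thick,circle,inner sep=0pt,minimum size=1.8mm,fill=white,draw=black}}
\fill[black!12] (0.4,-1.8) rectangle (5.6,0);
\node at (3,-1.35) {$\Gamma$};
\foreach \c in {1,2,3,4} {\draw[line width=2.5pt,black!45] (0.4,\c) -- (5.6,\c);}
\node[left] at (0.4,1) {$j$};
\node[left] at (0.4,2) {$j-1$};
\node[left] at (0.4,3) {$j+1$};
\node[left] at (0.4,4) {$j+2$};
\foreach \p in {1,2,4} {\draw[thick] (\p,0) -- (\p,1); \node at (\p,-0.5) {$\x$};}
\foreach \p in {3,5} {\draw[thick] (\p,0) to[bend left=25] (\p,2); \node at (\p,-0.5) {$\y$};}
\foreach \p in {1,2,3,4,5} {
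  \foreach \c in {1,2,3,4} {\node[vx] at (\p,\c) {};}
  \node[vx,fill=black] at (\p,0) {};
}
\end{tikzpicture}
\caption{The four upper cables in a copy round $j$, labelled with their colours. Grey lines
are bundles, and ports are black.}\label{fig:cables}
\end{figure}

The cable vertices play the role of the bottleneck vertices of the Heinlein wall~\cite{BHJ}:
many edge-disjoint paths can pass through such a vertex, but no two disjoint ones.

\section{Hardness results}\label{sec:hardness}

How can a hundred paths check a formula of arbitrary size? We will see that they have to cross
$\Gamma$ four times in every round, however much room $\Gamma$ offers, and that the crossings
form a selection. Narrow cuts in $\Gamma$ then force the selection to be feasible. We start
with the routine parts of this plan.

\begin{lemma}\label{lem:sat}
It is NP-hard to decide whether a schedule has a feasible selection.
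\end{lemma}

\begin{proof}
Satisfiability is NP-hard for formulas in which every clause has two or three literals, every
variable occurs in at most three clauses, and the incidence graph $I$ of variables and clauses
is planar~\cite{Lic,DJPSY}. Consider such a formula.

We draw $I$ in the plane so that all vertices lie on a horizontal line $\ell$, and so that the
edges otherwise meet $\ell$ only in polynomially many proper crossings. The crossings cut the
edges into \emph{pieces}, each of which runs above or below $\ell$. A piece \emph{leads left}
from one of its ends if its other end lies further left; otherwise it \emph{leads right}. We
claim that the drawing can be chosen so that:
\begin{enumerate}[(a)]
\item all pieces at a variable run above $\ell$, where those of positive occurrences lead left
and those of negative occurrences lead right; and
\item at a clause, one piece above $\ell$ leads left, one piece above $\ell$ leads right, and
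the third piece, if it exists, runs below $\ell$ and leads right.
\end{enumerate}
Indeed, take a straight-line drawing of $I$ in which the vertices have distinct heights.
Joining the horizontal lines through the vertices, alternately far to the left and far to the
right, gives a curve that passes through all vertices and crosses every edge at most $|V(I)|$
times. In a small disc around each vertex, draw a star of pieces that satisfies (a) or (b) with
respect to this curve. Then extend the edges of the star disjointly to the points where the
edges of $I$ enter the disc. This needs only a bounded number of further crossings, provided
that the two cyclic orders agree. We can make them agree: three edges have only two cyclic
orders, and we may exchange any two edges at a clause, or two edges of the same sign at a
variable. Straightening the curve yields the desired drawing, and its combinatorial description
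can be computed in polynomial time.

We create a round for every vertex and every crossing, in their order along $\ell$, and put a
plain round between any two consecutive ones. The types are as follows.
\begin{itemize}
\item Variables, and clauses with two literals, become copy rounds.
\item Clauses with three literals become clause rounds.
\item A crossing becomes a copy round if its two pieces lead in different directions, and a flip
round otherwise.
\end{itemize}
Every piece becomes an arc between the marks of the corresponding rounds, on the upper side if
the piece runs above $\ell$ and on the lower side otherwise. In a clause round, the upper piece
that leads left uses the first mark and the one that leads right uses the second. Since pieces
do not cross, \eqref{eq:schedule} holds.

Now consult the second table. At a variable, we read option $\oA$ as \emph{false} and option
$\oB$ as \emph{true}. By (a), the active ends there are those of the false literals. At a
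crossing, exactly one of the two ends is active, and it may be either of them. At a clause, by
(b), at least one end is active, and any one of the ends can be made the only active one.

Consider an edge of $I$ that is cut into $m$ pieces. Its crossings contribute exactly $m-1$
active ends. Thus the options at these crossings can be chosen so that no piece has two active
ends if and only if the end at the variable and the end at the clause are not both active.
Consequently, there is a feasible selection if and only if some truth assignment gives every
clause a true literal.
\end{proof}

Next, we turn the capacities into cuts.

\begin{lemma}\label{lem:filling}
For every schedule, one can construct in polynomial time a filling $\Gamma$ in which every
feasible selection can be routed, and in which the span of every arc of capacity $\kappa$ is
separated from all other ports by $\kappa$ edges.
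\end{lemma}

\begin{proof}
A \emph{box} with $p$ inputs and $q$ outputs is a grid with $p$ columns and $q$ rows, together
with an input edge at the top of every column and an output edge at the right end of every row.
Any set of at most $q$ inputs can be joined to outputs by disjoint paths: the $m$th of these
inputs from the right follows its column down to the $m$th row, and then follows that row. We
draw boxes so that the inputs point up and the outputs point down.

Start with one loose edge at every upper port, and go through the upper arcs in the order of
increasing span. By \eqref{eq:schedule}, the loose edges that stem from the span of the current
arc are consecutive, and they stem from no other ports. Make them the inputs of a new box with
$\kappa$ outputs, where $\kappa$ is the capacity of the arc. These outputs replace them as
loose edges. At the end, make all remaining loose edges the inputs of a last box with $4n$
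outputs. Do the same, upside down, for the lower side, and identify the outputs of the two last
boxes in their order.

The outputs of the box of an arc separate its span from all other ports. Given a feasible
selection, we extend paths from the picked ports through one box after the other, which is
possible by \eqref{eq:capacity}. They use all outputs of the two last boxes and thus fit
together. Finally, we replace every vertex of degree~$4$ by a $4$-cycle. This makes the graph
subcubic and preserves planarity, the cuts and the existence of the paths.
\end{proof}

We come to the linkages. One direction is easy.

\begin{lemma}\label{lem:easy}
If some selection can be routed in a filling $\Gamma$, then $Z(\Gamma)$ contains a $25$-fold
linkage.
\end{lemma}

\begin{proof}
Walk along either side from left to right, starting with the vector $z^0$. Subtract $e_i$ at
every picked $\x$-port of colour $i$, and add $e_i$ at every picked $\y$-port of colour $i$. Let
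$\varphi(g)$ be the vector reached in the gap $g$. Then $\varphi$ equals $z^j$ at both $j$th
borders, and all its entries lie in $\{0,1,2\}$. We have $\varphi(g)\geq\beta(g)$ for every
lower gap $g$. As the first upper port of every round is picked, we have
$\varphi(g)\leq\beta(g)$ for every upper gap $g$. (Vectors are compared coordinatewise.)

Each routing path joins two ports of the same round and letter, and hence of the same colour.
For a colour $i$, send $b_i+\varphi_i(g)$ units to the right through the bundle of colour $i$ at
each upper gap $g$, and $25-b_i-\varphi_i(g)$ units at each lower gap $g$. Send one unit along
each routing path of colour $i$ and its two edges to the cables, downwards if it joins
$\x$-ports and upwards if it joins $\y$-ports. This is an integral $s_i$--$t_i$~flow of value
$25$ with at most one unit on each edge. The flows of different colours use disjoint sets of
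vertices.
\end{proof}

The converse is the heart of the matter. Note that it assumes nothing about the filling.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a filling of a schedule. Then every $25$-fold linkage in $Z(\Gamma)$ contains
$4n$ disjoint paths that route a selection in $\Gamma$.
\end{lemma}

Before proving the lemma, we deduce the first two theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem clearly lies in NP. Given a schedule, let $\Gamma$ be the filling from
Lemma~\ref{lem:filling}. If there is a feasible selection, then $Z(\Gamma)$ contains a
$25$-fold linkage by Lemma~\ref{lem:easy}. Conversely, such a linkage yields a routed selection
by Lemma~\ref{lem:key}. The routing paths from the span of an arc of capacity $\kappa$ all
contain one of the $\kappa$ edges that separate the span from the other ports. So the selection
is feasible by \eqref{eq:capacity}. With Lemma~\ref{lem:sat}, this settles the case $k=4$ and
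$r=25$. For larger values, add $r-25$ parallel edges between $s_i$ and $t_i$ for $i=0,1,2,3$,
and add $k-4$ new pairs of terminals, each joined by $r$ parallel edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relevant}]
Take $n$ plain rounds and no arcs. In a grid with $4n$ columns and $4n$ rows, delete the
horizontal edges of the first and the last row, and every second horizontal edge of the other
rows, in the pattern of a wall. With the first and the last row as ports, this is a filling
$\Gamma$. It contains a wall of size $w\times w$ if $n$ is large. The columns route a selection,
so $Z=Z(\Gamma)$ contains a $25$-fold linkage by Lemma~\ref{lem:easy}. By Lemma~\ref{lem:key},
every such linkage contains $4n$ disjoint paths in $\Gamma$ from the first row to the last.
These paths cover every row.
\end{proof}

For the rest of this section, we fix a filling $\Gamma$ and a $25$-fold linkage
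$L_0,\ldots,L_3$ in $Z(\Gamma)$. We direct the $25$ paths of $L_i$ from $s_i$ to $t_i$. A
\emph{chord} is a maximal subpath in $\Gamma$ of one of these paths, and it has colour $i$ if it
lies in $L_i$. Every chord runs from one port, its \emph{tail}, to another, its \emph{head}. As
chords are edge-disjoint and $\Gamma$ is subcubic, they are pairwise disjoint. A port is
\emph{used} if it is the tail or the head of a chord.

For a gap $g$, consider the edges of $L_i$ in the four bundles at $g$. Let $f_i(g)$ be the number
of those that are directed to the right, minus the number of those that are directed to the
left. Define $\varphi(g)\in\Z^4$ by
\[
\varphi_i(g)=
\begin{cases}
f_i(g)-b_i & \text{if $g$ is an upper gap,}\\
25-b_i-f_i(g) & \text{if $g$ is a lower gap.}
\end{cases}
\]
This vector records the chords that we cross when we move through the rectangle, and it is an
abelian version of the labellings of faces used by Schrijver~\cite{Sch94}. Since $s_i$ and $t_i$
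have degree $25$, all their edges lie in $L_i$ and are directed to the right. Therefore,
\begin{equation}\label{eq:ends}
\text{\em $\varphi=z^0$ at both $0$th borders, and $\varphi=z^n$ at both $n$th borders.}
\end{equation}
Now walk clockwise around the rectangle, that is, to the right along the upper side and to the
left along the lower side. Flow conservation at $v_0(p),\ldots,v_3(p)$ shows that
\begin{equation}\label{eq:step}
\begin{minipage}[c]{0.8\textwidth}\em
when we pass a port $p$, the vector $\varphi$ decreases by $e_i$ if $p$ is the tail of a chord of
colour $i$, increases by $e_i$ if $p$ is the head of such a chord, and does not change if $p$ is
unused.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:sides}
Let a chord join an upper port $p$ to a port $q$. Then $\varphi(q^+)=\varphi(p^-)$ if $q$ is an
upper port, and $\varphi(q^+)=\varphi(p^+)$ if $q$ is a lower port.
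\end{lemma}

\begin{proof}
The gap $q^+$ lies on the same side of the chord as $p^-$ in the first case, and as $p^+$ in the
second. One of the two parts of the boundary between these gaps contains neither $p$ nor $q$ or
both of them. As chords do not cross, this part contains both ends of any chord of which it
contains one end. The changes in \eqref{eq:step} along it therefore cancel. By \eqref{eq:ends},
nothing changes when we pass the left or the right side of the rectangle.
\end{proof}

So far, nothing ties $L_i$ to the cables of colour $i$. Call a gap \emph{regular} if, for every
$i$, the graph $L_i$ contains an edge of the bundle of colour $i$ at this gap.

\begin{lemma}\label{lem:regular}
Let $g$ be a gap.
\begin{enumerate}[\rm (a)]
\item If $g$ is an upper gap and all entries of $\varphi(g)$ are at least $-3$, then $g$ is
regular and $\varphi(g)\leq\beta(g)$.
\item If $g$ is a lower gap and all entries of $\varphi(g)$ are at most $2$, then $g$ is regular
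and $\varphi(g)\geq\beta(g)$.
\item If $g$ is regular, then a used port next to $g$ has the same colour as its chord.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges of a bundle have common ends, so at most one of $L_0,\ldots,L_3$ contains any of them.
In (a) we have $f_i(g)\geq 6i+1>0$ for every $i$, and in (b) we have $f_i(g)\geq 19-6i>0$. In
both cases, each $L_i$ thus uses exactly one of the four bundles at $g$. Let $\pi(i)$ be its
colour; then $\pi$ is a permutation of $\{0,1,2,3\}$.

An upper bundle of a colour smaller than $i$ has at most $6i$ edges, so that $\pi(i)\geq i$ for
all $i$ in (a). A lower bundle of a colour larger than $i$ has at most $15-6i$ edges, so that
$\pi(i)\leq i$ for all $i$ in (b). Either way, $\pi$ is the identity. Then $f_i(g)$ is at most
the size of the bundle of colour $i$, which is the claimed inequality.

For (c), let $p$ be a used port of colour $i$ next to $g$. Its only neighbour outside $\Gamma$
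is $v_i(p)$, and this vertex lies in $L_i$ as $g$ is regular.
\end{proof}

The next lemma shows that every round pushes a path off the upper side, and that this path can
only go to the lower side.

\begin{lemma}\label{lem:push}
For every $j\in\{1,\ldots,n\}$, the following holds.
\begin{enumerate}[\rm (a)]
\item At the upper $(j-1)$th border, $\varphi$ equals $z^{j-1}$.
\item The first upper port of round $j$ is the tail of a chord of colour $j$ whose head is a
lower port of a round $j'\equiv j\pmod 4$.
\item For every upper port $p$ of round $j$, all entries of $\varphi(p^+)$ are at least $-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the first upper port of round $j$, so that $p^-$ is the $(j-1)$th border. We prove by
induction on $j$ that
\begin{equation}\label{eq:hyp}
\text{\em $\varphi_j(p^-)=\varphi_{j+1}(p^-)=2$, and all entries of $\varphi(p^-)$ are at least
$-3$,}
\end{equation}
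and we derive (a)--(c) on the way. For $j=1$, the claim follows from \eqref{eq:ends}.

Assume \eqref{eq:hyp} for $j$. By Lemma~\ref{lem:regular}, the gap $p^-$ is regular and
\begin{equation}\label{eq:upper}
\varphi(p^-)\leq z^{j-1}.
\end{equation}
As $p$ has colour $j$, Lemma~\ref{lem:regular}(c) and \eqref{eq:step} show that $\varphi(p^+)$
differs from $\varphi(p^-)$ at most in the coordinate $j$, and there by at most one. So
Lemma~\ref{lem:regular}(a) applies to $p^+$, too, and gives
$\varphi_j(p^+)\leq\beta_j(p^+)=1$. Hence $p$ is the tail of a chord of colour $j$, and
\begin{equation}\label{eq:drop}
\varphi(p^+)=\varphi(p^-)-e_j.
\end{equation}
Let $q$ be the head of this chord, and let $j'$ be the round of $q$.

Suppose that $q$ is an upper port. Then $\varphi(q^+)=\varphi(p^-)$ by Lemma~\ref{lem:sides}. By
Lemma~\ref{lem:regular}, the gap $q^+$ is regular, the port $q$ has colour $j$, and
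$\varphi(q^+)\leq\beta(q^+)$. Ports of colour $j$ occur only in rounds congruent to $j$ or to
$j+1$, so $j'$ is one of these. But then \eqref{eq:hyp} yields
\[
2=\varphi_{j'}(p^-)=\varphi_{j'}(q^+)\leq\beta_{j'}(q^+)\leq 1,
\]
a contradiction.

Thus $q$ is a lower port, and $\varphi(q^+)=\varphi(p^+)$ by Lemma~\ref{lem:sides}. By
\eqref{eq:upper} and \eqref{eq:drop}, all entries of this vector are at most $2$, and
Lemma~\ref{lem:regular}(b) gives $\varphi(p^+)\geq\beta(q^+)$. So $\varphi(p^+)$ is
non-negative, and its coordinates $j'+1$ and $j'+2$ equal $2$. On the other hand, its coordinate
$j$ equals $1$ and its coordinate $j-1$ is at most $0$. It follows that $j'+1$ and $j'+2$ are
the colours $j+1$ and $j+2$, which proves (b). It also follows that $\varphi(p^+)=z^{j-1}-e_j$,
which proves (a).

After $p$, round $j$ has at most two upper ports of colour $j$, at most three of colour $j-1$,
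and no others. We pass them one by one. As long as we come from a regular gap, a port can change
only the coordinate of its own colour, and by at most one. Since we start from $z^{j-1}-e_j$,
the coordinate $j$ stays at least $-1$, the coordinate $j-1$ stays at least $-3$, and the
coordinates $j+1$ and $j+2$ remain equal to $2$. In particular, the next gap is regular again.
This proves (c), and also \eqref{eq:hyp} for $j+1$.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:key}, and with it those of
Theorems~\ref{thm:main} and~\ref{thm:relevant}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By \eqref{eq:ends} and Lemmas~\ref{lem:regular} and~\ref{lem:push}, every upper gap $g$ is
regular and satisfies $\varphi(g)\leq\beta(g)$. So every used upper port has the colour of its
chord.

The first upper port of round $j$ is a tail. Over the remaining upper ports of the round,
$\varphi$ changes from $z^{j-1}-e_j$ to $z^j$, that is, by $-e_j+2e_{j-1}$. These ports include
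at most two $\x$-ports and at most three $\y$-ports. By \eqref{eq:step} and parity, exactly one
of the $\x$-ports and exactly two of the $\y$-ports are used. We conclude:
\begin{equation}\label{eq:spell}
\begin{minipage}[c]{0.8\textwidth}\em
in every round, the used upper ports include the first one and spell $\oA$, $\oB$ or $\oC$; the
used $\x$-ports among them are tails, and the used $\y$-ports are heads.
\end{minipage}
\end{equation}

Suppose that some chord joins two upper ports. An innermost such chord joins two consecutive used
ports, a tail and a head of the same colour. By \eqref{eq:spell}, they do not lie in the same
round. So one of them lies in some round $j$, and the other is the first port of round $j+1$.
But the latter has colour $j+1$, which does not occur in round $j$.

Hence the used upper ports are the ends of $4n$ chords that go to the lower side. We call these
chords \emph{rungs}, and assign each rung to the round of its upper end. If a rung has upper end
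$p$ and lower end $q$, then $\varphi(q^+)=\varphi(p^+)\leq\beta(p^+)$ by Lemma~\ref{lem:sides}.
So $q^+$ is regular, and $q$ has the same colour as $p$. In view of \eqref{eq:spell}, it remains
to show that the lower end of every rung of round $j$ lies in round $j$.

Let $R_j$ be the first rung of round $j$, and let $\rho(j)$ be the round of its lower end. As
rungs do not cross, $\rho$ is non-decreasing, and $\rho(j)\equiv j\pmod 4$ by
Lemma~\ref{lem:push}(b). Thus $\rho$ is a strictly increasing map from $\{1,\ldots,n\}$ to
itself, and $\rho(j)=j$ for all $j$.

The lower ends of the rungs of round $j$ therefore lie in round $j$ or in round $j+1$. If one of
them lies in round $j+1$, then so does the lower end $q$ of the last rung of round $j$. The only
colour common to the two rounds is $j$. Hence the upper end of this rung is an $\x$-port, while
$q$ is a $\y$-port. The former shows that round $j$ is not plain, so round $j+1$ is plain by
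\eqref{eq:schedule}. Now $q$ lies to the left of the lower end of $R_{j+1}$, which is an
$\x$-port. This is impossible in the word $\x\x\y\y$.
\end{proof}

\section{Immersions}\label{sec:immersions}

To derive Theorem~\ref{thm:immersion}, we replace each pair of terminals by a copy of $H$. We
cannot prescribe where an immersion places the vertices of $H$, but a count of highly
edge-connected pairs gives enough control.

For vertices $w,w'$ of a graph $F$, let $\lambda_F(w,w')$ be the maximum number of edge-disjoint
$w$--$w'$~paths in $F$. Set
\[
\Lambda(F)=\sum_{\{w,w'\}\subseteq V(F)}\max\{0,\lambda_F(w,w')-50\},
\]
where the sum runs over all pairs of distinct vertices. If $F$ contains $H$ as an immersion, then
$\Lambda(F)\geq\Lambda(H)$. We also need a \emph{Gomory--Hu tree} of $H$~\cite{GH}. This is a
tree $T$ on $V(H)$ such that, for any two vertices $w,w'$, the $w$--$w'$~path in $T$ has an edge
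$e$ for which exactly $\lambda_H(w,w')$ edges of $H$ join the two components of $T-e$.

\begin{proof}[Proof of Theorem~\ref{thm:immersion}]
The problem lies in NP. By the assumption on $H$, we have $\Lambda(H)>0$, and $T$ has an edge
$uv$ with $\lambda:=\lambda_H(u,v)\geq 51$. Let $X$ and $X'$ be the vertex sets of the components
of $T-uv$, where $u\in X$. Of the $\lambda$ edges of $H$ between them, choose $25$ edges
$a_mc_m$ with $a_m\in X$ and $c_m\in X'$.

Let $Z=Z(\Gamma)$ be a graph from the proof of Theorem~\ref{thm:main}. For every colour $i$, add
to $Z$ a copy $H_i$ of $H$ without the chosen edges. For $m=1,\ldots,25$, add an edge from the
copy of $a_m$ to $s_i$, and an edge from $t_i$ to the copy of $c_m$. Finally, add $k-4$ copies of
$H$ as new components, and call the resulting graph $G$.

If $Z$ contains a $25$-fold linkage, then the paths of $L_i$ can stand in for the missing edges
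of $H_i$, and $G$ has $k$ disjoint subgraphs that contain $H$ as an immersion. Conversely, let
$F_1,\ldots,F_k$ be such subgraphs. As $H$ is connected, we may assume that they are connected.
We will find a $25$-fold linkage in $Z$.

The vertices of $Z$ have degree at most $50$ in $G$, and exactly $50$ edges leave each $H_i$.
Thus a pair of vertices contributes to $\Lambda(G)$ only if it lies within one of the $k$ copies.
We claim:
\begin{equation}\label{eq:nogain}
\begin{minipage}[c]{0.8\textwidth}\em
for any $w,w'\in V(H)$, there are at most $\lambda_H(w,w')$ edge-disjoint paths in $G$ between the
copies of $w$ and $w'$ in $H_i$.
\end{minipage}
\end{equation}
Indeed, let $e$ be the edge that the Gomory--Hu tree provides for $w,w'$, and let $Y$ be the
vertex set of the component of $T-e$ that avoids $u$. Then $Y\subseteq X$ or $Y\subseteq X'$, so
no chosen edge has both ends in $Y$. Hence exactly $\lambda_H(w,w')$ edges of $G$ leave the copy
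of $Y$ in $H_i$, which proves \eqref{eq:nogain}. It follows that
\[
k\Lambda(H)\leq\sum_{l=1}^k\Lambda(F_l)\leq\Lambda(G)\leq k\Lambda(H).
\]
So equality holds term by term. This means that $\Lambda(F_l)=\Lambda(H)$ for every $l$, and that
\begin{equation}\label{eq:tight}
\begin{minipage}[c]{0.8\textwidth}\em
whenever $\lambda_H(w,w')>50$, one of $F_1,\ldots,F_k$ contains $\lambda_H(w,w')$ edge-disjoint
paths between the copies of $w$ and $w'$ in $H_i$.
\end{minipage}
\end{equation}

Let $F(i)$ be the graph that contains $\lambda$ edge-disjoint paths between the copies of $u$ and
$v$ in $H_i$. Exactly $\lambda$ edges of $G$ leave the copy of $X$ in $H_i$, and exactly $\lambda$
edges leave the copy of $X'$. So each path contains exactly one edge of either cut, and all edges
of the cuts are used. In particular, $25$ of the paths leave the copy of $X$ towards $s_i$, and
these paths enter the copy of $X'$ from $t_i$. Let $L_i\subseteq F(i)$ be the union of their
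$s_i$--$t_i$~subpaths. Then $L_i$ is disjoint from $H_i$.

Suppose that some $F_l\neq F(i)$ meets $H_i$. It is connected and avoids $s_i$, $t_i$ and the
copy of $u$. So it is isomorphic to a subgraph of $H-u$, and $\Lambda(F_l)<\Lambda(H)$, a
contradiction. Hence only $F(i)$ meets $H_i$. By \eqref{eq:tight}, the pairs of vertices in $H_i$
then contribute $\Lambda(H)$ to $\Lambda(F(i))$. As $\Lambda(F(i))=\Lambda(H)>0$, the graphs
$F(0),\ldots,F(3)$ are distinct. Consequently, $L_0,\ldots,L_3$ are pairwise disjoint and avoid
$H_0,\ldots,H_3$. They form a $25$-fold linkage in $Z$.
\end{proof}

\end{document}
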